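# A short proof of the $r^p$-weighted energy hierarchy and of improved decay on general asymptotically flat spacetimes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Moschidis extended the $r^p$-weighted energy method of Dafermos and Rodnianski to radiating asymptotically flat spacetimes of dimension $d+1\ge4$. From integrated local energy decay he deduced $\bar t^{-1}$ decay and, given two almost Killing fields, $\bar t^{-d/2}$ decay, with an arbitrarily small loss for even $d$. We give a short proof of this theorem. The improved rate comes from a mean value inequality, obtained with the Minkowski fundamental solution and cut-offs in time. No almost Killing fields, red-shift estimates or elliptic estimates are used, and there is no loss in even dimensions. We also correct two of the quantitative statements accompanying the original theorem.

## 1 Introduction

We consider the wave equation
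$$\Box_g\phi=0\tag{1.1}$$
on a Lorentzian manifold $(\mathcal M^{d+1},g)$, $d\ge3$, possibly bounded by an event horizon or a moving obstacle. In each asymptotically flat end we assume that, for some $0<a\le1$,
$$\begin{aligned}g={}&-(1+O(r^{-1}))du^2-(2+O(r^{-1-a}))du\,dr+r^2(g_{\mathbb S^{d-1}}+O(r^{-1}))\\&+O(1)du\,d\sigma+O(r^{-a})dr\,d\sigma+O(r^{-2-a})dr^2 .\end{aligned}\tag{1.2}$$
After doubling the coordinate $u$, the metrics of Moschidis [M] have this form. Time is measured by a function $\bar t$ whose level sets terminate at future null infinity.

Dafermos and Rodnianski [DR] derived decay for (1.1) by combining local energy estimates with a hierarchy of $r^p$-weighted estimates near null infinity. The main theorem of [M] extends this method to (1.2). We prove it in the following form.

**Theorem.** *Let $(\mathcal M,g)$ have the asymptotics (1.2).*

1. ***Weighted energy hierarchy.*** *An $r^p$-weighted energy hierarchy holds at every order of differentiation. See Theorem 4.1.*

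2. ***Slow polynomial decay.*** *Assume the uniformity conditions and the integrated local energy decay estimate of Section 5.1, which may lose derivatives. For sufficiently smooth and decaying data, the energy of $\phi$ is $O(\bar t^{-2})$, and*
$$r^{\frac{d-2}2}|\phi|\lesssim\bar t^{-1},\qquad r^{\frac{d-1}2}|\phi|\lesssim\bar t^{-1/2}.$$

3. ***Improved polynomial decay.*** *Under the same assumptions, in every dimension $d\geq3$, the solution and all its derivatives are $O(\bar t^{-d/2})$ when the $r^2$-weighted energies of the data are finite. They are $O(\bar t^{-(d+1)/2})$ when the data decay half a power faster. See Theorems 6.1 and 6.2.*

### 1.1 Comparison with earlier approaches

Following Schlue [S], the proof of Part 3 in [M] first gains decay for time derivatives. This requires commuting with two almost Killing fields, absorbing the errors by iteration, and returning to $\phi$ through degenerate elliptic estimates and Gagliardo–Nirenberg inequalities.

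We replace these steps by one inequality for solutions of (1.1):
$$\sup_{\bar t=\tau}|\phi|\lesssim\tau^{-\frac{d-1}2}\sup_{\tau/2\le\bar t\le\tau}r^{\frac{d-1}2}|\phi|_m .\tag{1.3}$$
Here $|\phi|_m$ includes finitely many derivatives. To prove (1.3), we cut $\phi$ off in time and solve away the resulting source at large $r$ with the flat fundamental solution. After finitely many repetitions, the remaining source decays fast enough in $r$ for the basic energy estimate to apply. The near region enters only through that estimate, so its dependence on time is irrelevant.

Several ingredients are known.

- The multiplier $r^p\partial_r$ and the averaging in time in Section 5.2 come from [DR].
- Commutation with weighted outgoing derivatives appears in [S, AAG, K]; see also [HV].
- Our weighted time multiplier is a variant of Alinhac's ghost weight [A].
- Trading a time derivative for a power of $r$ is in the spirit of Klainerman–Sideris [KS].
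- The closest precedents for Section 6 are Tataru [T], Metcalfe–Tataru–Tohaneanu [MTT] and Luk–Oh [LO], who treat the far region by comparison with Minkowski space.

Those three works, like Oliver–Sterbenz [OS] and Hintz [H], assume exact or approximate stationarity, and several obtain much finer information on tails. What we add is the proof of (1.3) from local energy decay alone.

### 1.2 Relation to the statements of [M]

We do not count derivatives in the decay estimates, and our data norms use $r\partial_r$ and rotations at every order. Two quantitative statements in the arXiv version of [M] need correction. Appendix B gives the counterexamples.

*The endpoint $p=2$.* The formula for the wave operator in [M, §3.2] implicitly uses condition (3.4) below, which does not follow from (1.2). Without it the hierarchy can fail at $p=2$. We assume (3.4) for that endpoint only. Parts 2 and 3 do not need it.

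*Derivatives and $r^2$-weighted data.* In [M, Theorem 1.4], the rate $\bar t^{-(d+1)/2}$ for derivatives is asserted with $r^2$-weighted data norms. This is false for a Dirichlet obstacle. We prove it with that weight, together with the accompanying energy estimates, when there is one end and constants satisfy the boundary condition. For all ends and boundary conditions, we prove the same pointwise rate for faster decaying data, which is what the main theorem of [M] asserts.

### 1.3 Outline of the paper

Sections 2 and 3 fix notation and compute the wave operator. Section 4 proves Part 1. Section 5 combines it with local energy decay. Section 6 proves (1.3) and then Parts 2 and 3. Appendix A contains the estimate for the flat fundamental solution.

## 2 Notational conventions

Functions are smooth and, without loss of generality, real. Put $n=(d-1)/2$ and $c=n(n-1)\ge0$. In the coordinates $(u,r,\sigma)$ let
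$$T=\partial_u,\qquad L=\partial_r,\qquad D=rL,$$
and let $\Theta$ denote any of the standard rotation fields. The letter $Z$ stands for any of $T,D,\Theta$, and $Y$ for any of $T,L,r^{-1}\Theta$. The fields $T$ and $D$ commute with every $Z$. We write $Z^{\le m}f$ for the collection of all $Z^\alpha f$ with $|\alpha|\le m$.

The notation $f=O(r^b)$ means that $|Z^\alpha f|\le C_\alpha r^b$ for all $\alpha$, as in [M]. Expressions such as $O(r^b)Z^{\le2}$ and $O(r^b)Z\cdot Z$ denote finite sums of operators and of symmetric tensors of the indicated form.

## 3 Geometry of the asymptotically flat region

Fix $0<\eta'<1+a$ and set
$$t=u+r,\qquad\bar t=u-2(1+r^{\eta'})^{-1},\qquad\nu=L\bar t\sim r^{-1-\eta'} .$$
Write $\Sigma_\tau=\{\bar t=\tau\}$ and $\mathcal R=\{\tau_1\le\bar t\le\tau_2\}$. Define $\Omega=r^n(1+O(r^{-1}))$ by $d\mathrm{vol}_g=\Omega^2du\,dr\,d\sigma$, and put $\Phi=\Omega\phi$.

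In the frame $T,L,r^{-1}\partial_\sigma$, the metric is flat up to $O(r^{-1})$. Moreover, $g(L,\cdot)=-du+\theta$, where $\theta=O(r^{-1-a})$ and $\theta(L)=O(r^{-2-a})$. Thus $du^\sharp=-L+\theta^\sharp$ and $g^{uu}=-\theta(L)+g^{-1}(\theta,\theta)=O(r^{-2-a})$. It follows that
$$g^{-1}=-2T\cdot L+L\cdot L+r^{-2}g_{\mathbb S^{d-1}}^{-1}+k,\qquad k=O(r^{-2-a})T\cdot Z+O(r^{-3})Z\cdot Z.\tag{3.1}$$

Let $\operatorname{div}$ be the divergence for $du\,dr\,d\sigma$. The conjugated operator $P=\Omega\Box_g\Omega^{-1}$ satisfies
$$P\Phi=\operatorname{div}(g^{-1}d\Phi)-\Omega^{-1}\operatorname{div}(g^{-1}d\Omega)\,\Phi.$$
Hence $P=\widetilde P+U$, where
$$\widetilde P=P_0+\operatorname{div}(k\,d\,\cdot),\qquad P_0=-2TL+L^2+r^{-2}(\Delta_\sigma-c),\tag{3.2}$$
$$U=TW+O(r^{-2-a}),\qquad W=2r^{-n}L(\Omega-r^n)=O(r^{-2}).\tag{3.3}$$
The condition needed at $p=2$ is
$$TL\Omega=O(r^{n-2-a}),\quad\text{equivalently}\quad U=O(r^{-2-a}).\tag{3.4}$$
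It holds, for example, in stationary ends and in Bondi gauge. The formula in [M, §3.2] takes $U=O(r^{-3})$.

## 4 The $r^p$-weighted energy hierarchy

### 4.1 Statement

In this section, spacetime integrals use $du\,dr\,d\sigma$ and hypersurface integrals use $dr\,d\sigma$. Let $\mathcal R_*=\mathcal R\cap\{t\le t_*\}$. Its future boundary $S_+$ consists of a part of $\Sigma_{\tau_2}$ and a part of $\{t=t_*\}$. On the latter we set $\nu=1$. The flux of a vector field $X$ through each boundary piece is then $\int(X^u+\nu X^r)$.

Define
$$Q[\Psi]=r^{-2}(|\nabla_\sigma\Psi|^2+c\Psi^2),\qquad e[\Psi]=|L\Psi|^2+\nu|T\Psi|^2+Q[\Psi],$$
$$E_p(S)=\int_S r^p|LZ^{\le m}\Phi|^2+\nu r^{p-2}|Z^{\le m+1}\Phi|^2+e[Y^{\le m}\Phi].$$

**Theorem 4.1.** *Let $m\ge0$, $0<p<2$ and $\eta>0$, and let $R$ be large. If $\Phi$ is supported in $\{r\ge R\}$ and $G=P\Phi$, then, uniformly in $\tau_1,\tau_2,t_*$,*
$$E_p(S_+)+\int_{\mathcal R_*}\Big(r^{p-3}|Z^{\le m+1}\Phi|^2+r^{-1-\eta}|TY^{\le m}\Phi|^2\Big)\lesssim E_p(\Sigma_{\tau_1})+\int_{\mathcal R}r^{p+1}|Z^{\le m}G|^2.\tag{4.1}$$
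*If (3.4) holds, then also*
$$\int_{S_+}r^2\Big(|LZ^{\le m}\Phi|^2+\nu Q[Z^{\le m}\Phi]\Big)+\int_{\mathcal R_*}r|LZ^{\le m}\Phi|^2\lesssim E_2(\Sigma_{\tau_1})+\int_{\mathcal R}r^3|Z^{\le m}G|^2.\tag{4.2}$$

**Remark.** For a general $\Phi$, apply the theorem after cutting off at $r\sim R$. This adds $C_R\int_{\mathcal R\cap\{R\le r\le2R\}}|Z^{\le m+1}\Phi|^2$ to the right side. Letting $t_*\to\infty$ gives the flux at null infinity.

The first bulk term in (4.1) contains $r^{p-1}|LZ^{\le m}\Phi|^2$. Writing out the powers of $r$ in $Z^\alpha$ gives the hierarchy of [M, Theorems 5.1 and 6.1], of order $m+1$ and weight $p+2m$. At the endpoint, the terms there with a $\delta$-loss are supplied by (4.1) with $p=2-\delta$.

### 4.2 The multipliers

We may assume $\eta<\min(p,2-p)$ when $p<2$. Let $f=1+r^{-\eta}$, and write $\equiv$ for equality modulo divergences on the sphere. The product rule gives
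$$-2r^pL\Psi\,P_0\Psi\equiv T(2r^p|L\Psi|^2)+L(r^pQ-r^p|L\Psi|^2)+pr^{p-1}|L\Psi|^2+(2-p)r^{p-1}Q,\tag{4.3}$$
$$-2fT\Psi\,P_0\Psi\equiv T(f|L\Psi|^2+fQ)+L(2f|T\Psi|^2-2fT\Psi L\Psi)+2\eta r^{-1-\eta}(|T\Psi|^2-T\Psi L\Psi).\tag{4.4}$$
Since $\nu\le1$, the fluxes are comparable to $r^p(|L\Psi|^2+\nu Q)$ and $e[\Psi]$, respectively. For $p<2$, zeroth-order terms are controlled by
$$L(r^{p-2}\Psi^2)+\tfrac{2-p}2r^{p-3}\Psi^2\le C_p\,r^{p-1}|L\Psi|^2.\tag{4.5}$$

To pass from $P_0$ to $\widetilde P$, use the identity
$$-2X\Psi\operatorname{div}(k\,d\Psi)=\operatorname{div}\big(k(d\Psi,d\Psi)X-2X\Psi\,k\,d\Psi\big)-\big(\mathcal L_Xk+(\operatorname{div}X)k\big)(d\Psi,d\Psi).$$
By (3.1),
$$|k(du,d\Psi)|\lesssim r^{-2-a}|Z\Psi|,\qquad|k(dr,d\Psi)|\lesssim r^{-1-a}|T\Psi|+r^{-2}|Z\Psi| .$$
Also, $[r^pL,Z]=O(r^{p-1})Z$, $[fT,Z]=O(1)T$ and $\nu^{-1}\lesssim r^{1+\eta'}$, with $1+\eta'<2+a$. The additional terms are therefore bounded as follows, where $o(1)\to0$ as $R\to\infty$:
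$$\begin{array}{c|c|c}X&\text{bulk}&\text{flux}\\\hline r^pL&r^{p-3-a}|Z\Psi|^2&r^{-a/2}\big(r^p|L\Psi|^2+\nu r^{p-2}|Z\Psi|^2\big)\\ fT&r^{-2-a}|T\Psi||Z\Psi|+r^{-3}|Z\Psi|^2&o(1)\,e[\Psi]\end{array}\tag{4.6}$$
The last entry uses $|T\Psi|\le\nu^{-1/2}e^{1/2}$ and $|Z\Psi|\lesssim(r+\nu^{-1/2})e^{1/2}$.

### 4.3 Commutator expressions

Write $Z^\alpha=D^jZ'$, where $Z'$ contains no factor $D$, and put $\Phi'=Z'\Phi$. Say that $\alpha'\prec\alpha$ if $|\alpha'|<|\alpha|$, or if the lengths agree and $Z^{\alpha'}$ has fewer factors $D$.

Let $A=r^{-2}(D^2-D+\Delta_\sigma-c)$, so that $P_0=-2TL+A$. From $LD=(D+1)L$ and $AD=(D+2)A$ we obtain
$$P_0D^j=(D+1)^jP_0+A\big(D^j-(D-1)^j\big).$$
Expand the last term. Also use $\widetilde P-P_0=O(r^{-2-a})Z^{\le2}$, whose terms of order $|\alpha|+2$ cancel on commuting. For $|\alpha|\le m$ this gives
$$\begin{aligned}\widetilde PZ^\alpha\Phi={}&jr^{-1}LZ^\alpha\Phi+\sum_{\alpha'\prec\alpha}c_{\alpha'}r^{-1}LZ^{\alpha'}\Phi+c_jr^{-2}(\Delta_\sigma-c)\Phi'\\&+(D+1)^jZ'(G-U\Phi)+O(r^{-2-a})Z^{\le m+1}\Phi,\end{aligned}\tag{4.7}$$
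where the $c_{\alpha'},c_j$ are constants and $c_0=0$.

Each $Y^\beta$ with $|\beta|\le m$ is a linear combination of operators $r^{-i}Z^\alpha$ with $i\ge0$. Hence
$$\widetilde PY^\beta\Phi=O(1)Z^{\le m}G+O(r^{-2})Z^{\le m+1}\Phi.\tag{4.8}$$

### 4.4 Proof of Theorem 4.1

Let $p<2$, and denote the left and right sides of (4.1) by $\mathcal N$ and $\mathcal A$. The quantity $\mathcal N$ is finite, since the support of $\Phi$ meets $\mathcal R_*$ in a compact set.

Let $I_\alpha$ be the sum of the positive future flux and bulk terms in (4.3) and (4.5) for $\Psi=Z^\alpha\Phi$. Let $K_\beta$ be the corresponding sum in (4.4) for $\Psi=Y^\beta\Phi$. A nontrivial word in the $Z$'s can be reordered to begin with $D$ or $\Theta$, unless it is a power of $T$. Since $p-3<-1-\eta$, it follows that
$$\mathcal N\lesssim\sum_\alpha I_\alpha+\sum_\beta K_\beta.$$
It therefore suffices to prove
$$K_\beta\lesssim\mathcal A+o(1)\mathcal N,\qquad I_\alpha\lesssim\mathcal A+o(1)\mathcal N+\sum_{\alpha'\prec\alpha}I_{\alpha'}.\tag{4.9}$$
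Induction on $\alpha$ and absorption then give (4.1).

For $K_\beta$, integrate (4.4) and use (4.6) and (4.8). Apart from the source, the bulk errors are bounded by
$$r^{-2}|T\Psi||Z^{\le m+1}\Phi|+r^{-3}|Z^{\le m+1}\Phi|^2.$$
Their integral is $o(1)\mathcal N$, because $\eta<p$. The source is handled by Cauchy–Schwarz.

For $I_\alpha$, insert (4.7) into (4.3), and add a small multiple of (4.5). The first term of (4.7) contributes $-2jr^{p-1}|L\Psi|^2$, which has the favourable sign. By Cauchy–Schwarz, each other term costs the square of its norm in $L^2(r^{p+1})$. The second and third terms are thereby bounded by earlier $I_{\alpha'}$. The source gives $\mathcal A$. The last term and the errors (4.6) give $\mathcal A+o(1)\mathcal N$. If $|\alpha|\ge1$, the potential term $O(r^{-2})Z^{\le|\alpha|}\Phi$ costs at most $\sum_{|\alpha'|<|\alpha|}I_{\alpha'}+o(1)\mathcal N$.

There remains the part $TW$ of the potential when $\alpha=0$. Write
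$$r^p(TW)L(\Phi^2)=T\big(r^pWL(\Phi^2)\big)-L\big(r^pWT(\Phi^2)\big)+L(r^pW)T(\Phi^2).$$
The bulk term is bounded by $r^{p-3}|\Phi||T\Phi|$, whose integral is $o(1)\mathcal N$ because $\eta<2-p$. The flux is bounded by
$$r^{\frac{p-2}2}\big(r^{-2}\Phi^2+r^p|L\Phi|^2+\nu r^{p-2}\Phi^2+\nu|T\Phi|^2\big).$$
On $\Sigma_\tau$, Hardy's inequality along the tangent field $L-\nu T$ gives $\int r^{-2}\Phi^2\lesssim\int e[\Phi]$. On $\{t=t_*\}$ we have $\nu=1$. The flux thus contributes $\mathcal A+o(1)\mathcal N$, proving (4.9).

Now let $p=2$ and assume (3.4). Define $I_\alpha$ using (4.3) alone. The potential, the last term of (4.7), and the errors (4.6) are controlled by (4.1) with $p=2-a/2$. Only the third term of (4.7) needs a new argument. With $\Psi'=D^{j-1}\Phi'$,
$$L(rL\Psi')\,(\Delta_\sigma-c)\Phi'\equiv L\big(rL\Psi'\,(\Delta_\sigma-c)\Phi'\big)+r\big(\nabla_\sigma L\Psi'\cdot\nabla_\sigma L\Phi'+c\,L\Psi'L\Phi'\big).$$
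Both the flux and the bulk here are bounded by the initial energy and the quantities $I$ belonging to $\Psi',\Phi',\Theta\Psi',\Theta\Phi'$. All of these precede $\alpha$. Induction gives (4.2). ∎

## 5 A first polynomial decay estimate

### 5.1 Assumptions on the spacetime

From now on $\eta'=1$ and $\bar t\ge0$. Extend $r$ to $\mathcal M$ with $r\ge1$. The region $\{r>R_0\}$ consists of finitely many ends of the form (1.2).

Let $h$ be a reference Riemannian metric, equal to $d\bar t^2+dr^2+r^2g_{\mathbb S^{d-1}}$ for large $r$ up to the decaying errors allowed in [M]. Set
$$|f|_m=\sum_{j\le m}|\nabla^jf|_h\quad(r\le R_0),\qquad|f|_m=|Z^{\le m}f|\quad(r>R_0).$$
Let $|f|'_m$ be the same expression without the undifferentiated term. Integrals with no displayed measure now use the volume of $h$.

**(G) Uniformity.** The function $\bar t$ is a time function on $\mathcal M$, and each set $\mathcal R\cap\{r\le R\}$ is compact. The lateral boundary consists of a timelike part $\partial_{tim}\mathcal M$ and a future event horizon, either of which may be empty. There is a future timelike field $N$ with $N\bar t=1$. For each $R$, the tensors $g^{\pm1},h,N,d\bar t$ and their covariant derivatives are bounded on $\{r\le R\}$. The slices $\Sigma_\tau\cap\{r\le R\}$ have bounded volume and satisfy a uniform Sobolev inequality.

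**(B) Boundary conditions.** A homogeneous linear condition is imposed on each $\Sigma_\tau\cap\partial_{tim}\mathcal M$, involving $\phi$ and a derivative tangent to $\Sigma_\tau$. The forward problem is well posed.

**(ILED) Integrated local energy decay.** For all $m\ge1$, $R$ and $\eta>0$, there are $m'$ and $C$ with the following property. For every $R'$ there is $C'$ such that all $\phi$ satisfying the boundary condition obey
$$\int_{\mathcal R\cap\{r\le R\}}|\phi|_m^2+\int_{\mathcal R\cap\partial_{tim}\mathcal M}|\phi|_m^2\le C'\Big(\int_{\Sigma_{\tau_1}}r^{-2}|\phi|_{m'}^2+\int_{\mathcal R}r^{1+\eta}|\Box_g\phi|_{m'}^2\Big)+C\int_{\mathcal R\cap\{r\ge R'\}}r^{-3}|\phi|_m^2 .$$

Condition (G) is the part of the uniformity in (G1)–(G13) of [M] that we use. Bounded volume follows from the Poincaré inequality (G12), applied to a constant. Condition (B) describes the admissible boundary conditions of [M], and (ILED) follows from (ILED1) there.

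Multiplication by a function of $\bar t$ preserves the boundary condition. If $F$ vanishes for $\bar t\le\tau_1$, we write $\Box_g^{-1}F$ for the solution of $\Box_g\phi=F$ that vanishes there.

**Convention.** We suppress the index $m$ in norms, writing $|f|_*$ and $|f|_*'$ pointwise. An estimate means that, for each order on the left, it holds with some finite order on the right. We iterate such estimates only a number of times depending on $d$.

For a time or an interval $I$, put
$$\|f\|_{s,I}=\sup_{\bar t\in I}r^{-s}|f|_*,\qquad\mathcal E_p(\tau)=\int_{\Sigma_\tau}r^{-2}|\phi|_*^2+\int_{\Sigma_\tau\cap\{r>R_0\}}r^p|L\Phi|_*^2\,dr\,d\sigma.$$
The first integral dominates the nondegenerate energy. We have
$$\|\phi\|_{\frac12-n,\tau}^2\lesssim\mathcal E_p(\tau)\quad(p>0),\qquad\|\phi\|_{-n,\tau}^2\lesssim\mathcal E_p(\tau)\quad(p>1).\tag{5.1}$$
The first bound is Sobolev's inequality on dyadic annuli. For the second, integrate $Z^\alpha\Phi$ along $L-\nu T$, then use Cauchy–Schwarz and Sobolev's inequality on spheres. In the near region, both follow from (G).

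### 5.2 Energy decay

**Proposition 5.1.** *Let $\Box_g\phi=F$, and put $\mathcal A=\mathcal E_p(\tau_1)+\int_{\mathcal R}r^{p+1}|F|_*^2$. Then*
$$\mathcal E_p(\tau_2)\lesssim\mathcal A\quad(0<p<2),\qquad\int_{\tau_1}^{\tau_2}\mathcal E_{p-1}\,d\tau\lesssim\mathcal A\quad(1<p<2).\tag{5.2}$$
*If $F=0$ for $\bar t\geq\tau_1$, then, for $1<p<2$ and $0<p'\le p$,*
$$\mathcal E_{p'}(\tau_2)\lesssim\langle\tau_2-\tau_1\rangle^{p'-p}\mathcal E_p(\tau_1).\tag{5.3}$$

*Proof.* Fix $m$, choose $R$ as in Theorem 4.1, and put $\Lambda=\int_{\mathcal R\cap\{r\le2R\}}|\phi|_{m+1}^2<\infty$. That theorem gives
$$\int_{\mathcal R}r^{p-3}|\phi|_{m+1}^2\lesssim\mathcal A+\Lambda.$$
The last term in (ILED), at order $m+1$, is therefore at most $C(R')^{-p}(\mathcal A+\Lambda)$. For large $R'$ we can absorb it. Thus $\Lambda$ and the timelike boundary integral are $\lesssim\mathcal A$. The second estimate in (5.2) follows.

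Theorem 4.1 and Hardy's inequality also bound the far part of $\mathcal E_p(\tau_2)$. For the near part, apply the divergence theorem to $\sum_{j\le m}|\nabla^j\phi|_h^2N$, multiplied by a cut-off supported in $\{r\le 2R\}$. The horizon flux has the favourable sign, and all other terms have been bounded. Choosing the cut-off radius in the far estimate smaller than this one, which only enlarges the radius used in (ILED), completes (5.2).

For (5.3), let $\lambda=\tau_2-\tau_1\ge1$. Averaging the first estimate in (5.2) over its initial time, and using the second, gives
$$\mathcal E_{p-1}(\tau_2)\lesssim\lambda^{-1}\mathcal E_p(\tau_1).$$
Splitting the integrals at $r=\lambda$ gives (5.3) for $p-1\le p'\le p$. For smaller $p'$, repeat the averaging on the second half of the interval with $p'+1$ in place of $p$. ∎

### 5.3 Sources bounded in time

Set $s_0=-n+\frac1{10}$.

**Lemma 5.2.** *If $F$ vanishes for $\bar t\le\tau_1$, then, uniformly in $I=[\tau_1,\tau_2]$,*
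$$\|\Box_g^{-1}F\|_{\frac12-n,I}\lesssim\|F\|_{s_0-2,I}.$$

*Proof.* Normalise the right side to $1$ and fix $\tau\in I$. Use a smooth partition in time to write $F=\sum F_\ell$, with $\ell=1,2,4,\dots$. Here $F_1$ is supported where $\tau-\bar t\le2$, and the other $F_\ell$ where $\ell/2\le\tau-\bar t\le2\ell$.

Since $\frac{11}4+2n+2(s_0-2)<-1$, we have $\int_{\bar t\le\tau}r^{11/4}|F_\ell|_*^2\lesssim\ell$. By (5.2) and (5.3) with $p=7/4$, the solution $\Box_g^{-1}F_\ell$ satisfies
$$\mathcal E_{1/4}(\tau)\lesssim\ell\cdot\ell^{-3/2}.$$
By (5.1), it contributes $O(\ell^{-1/4})$ to the required norm. These contributions are summable. ∎

## 6 Improved polynomial decay

### 6.1 Statement of the results

For $\frac12\le\gamma\le1$, define the data norm
$$\mathcal D_\gamma=\|\phi\|_{-n,0}+\sup_{\Sigma_0\cap\{r>R_0\}}r^{1+\gamma}|L\Phi|_* .$$
By (5.1) and Sobolev's inequality on annuli, $\mathcal D_{1/2}^2\lesssim\mathcal E_2(0)$.

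**Theorem 6.1.** *Assume (G), (B) and (ILED). Every solution of (1.1) satisfies, on $\Sigma_\tau$,*
$$|\phi|_*\lesssim\mathcal D_\gamma\,(r+\langle\tau\rangle)^{-n}\langle\tau\rangle^{-\gamma}.\tag{6.1}$$

With $\gamma=1/2$, this gives the pointwise estimates of Part 2 and the rate $\tau^{-d/2}$. Squaring and integrating gives $\int_{\Sigma_\tau}r^{-2}|\phi|_*^2\lesssim\mathcal D_{1/2}^2\langle\tau\rangle^{-2}$. With $\gamma=1$, it gives $\tau^{-(d+1)/2}$ for $\phi$ and all its derivatives. Thus Theorem 6.1 contains Parts 2 and 3.

For the finer estimates with $r^2$-weighted data, we use two further conditions.

**(C)** There is one end, and constants satisfy the boundary condition, if there is one.

**(S)** In the ends, for each $j\ge1$, the components of $\mathcal L_T^jg$ obey the bounds on the error terms in (1.2), with an additional factor $\langle\bar t\rangle^{1-j}$.

Condition (S) is weaker than the part of (EG5) in [M] concerning the ends. Define
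$$\mathcal H_{q,\beta}(\tau)=\int_{\Sigma_\tau}r^{\beta-2q}(|\phi|_*')^2+\sum_{j=1}^{q-1}\int_{\Sigma_\tau\cap\{r>R_0\}}r^{\beta-2(q-j)}|T^j\phi|_*^2 .$$
This dominates the $r^\beta$-weighted energy of order $q$ in [M, Theorem 1.4].

**Theorem 6.2.** *Under the assumptions of Theorem 6.1, the following hold.*

*(a) If (C) holds, then $|\nabla^j\phi|_h\lesssim\mathcal D_{1/2}\langle\tau\rangle^{-d/2-s}$ on $\Sigma_\tau$, for all $j\ge1$ and $s<1$.*

*(b) Let $q\ge1$ and $\beta<1$, and assume (S) if $q\ge3$. Suppose that $2q-\beta<d$, or that (C) holds and $2q-\beta<d+2$. Then*
$$\mathcal H_{q,\beta}(\tau)\lesssim\mathcal D_{1/2}^2\langle\tau\rangle^{\beta-2q}.$$

Under (C), part (b) covers every $q\le\lfloor(d+1)/2\rfloor$ and $-1<\beta\le0$. Integrating in time with $\beta=-1+\varepsilon$ gives the integrated estimate of [M, Theorem 1.4].

### 6.2 Comparison with the flat operator

We now use $(\tau=\bar t,r,\sigma)$ as coordinates in each end. Thus $\partial_r=L-\nu T$, and we redefine $D=r\partial_r$. Since $\nu=O(r^{-2})$, the pointwise norms and the classes $O(r^b)$ are unchanged. Let
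$$\Delta=r^{-2}\big(D^2+(d-2)D+\Delta_\sigma\big),\qquad\Box_0=\Delta-2r^{-n}T\partial_r\,r^n .$$
Then $\Box_0$ is the Minkowski wave operator, with $\tau$ as retarded time.

Put $\omega=r^{-2n}\Omega^2=1+O(r^{-1})$. By (3.1), $\omega g^{-1}$ differs from the inverse flat metric by $O(r^{-2})T\cdot Z+O(r^{-3})Z\cdot Z$. Taking the divergence for $r^{2n}d\tau\,dr\,d\sigma$ gives
$$\omega\Box_g=\Box_0+TV_1+V_2,\qquad V_1=O(r^{-2})Z,\quad V_2=O(r^{-2})Z^{\le1}T+O(r^{-3})Z^{\le1}Z.\tag{6.2}$$
Also, (3.2) and (3.3) give
$$P=-2T\partial_r+O(r^{-2})Z^{\le2}.\tag{6.3}$$

The terms containing $T$ in (6.2) will be handled by
$$Jf=\tfrac12r^{-n}\int_0^r\rho^nf\,d\rho .$$
This operator commutes with $T$ and $\Theta$, and $DJ=J(D+1)$. Hence $|f|_*\lesssim r^{s-1}$ implies $|Jf|_*\lesssim r^s$ whenever $s>-n$. The definition of $\Box_0$ gives
$$T\psi=J(\Delta\psi-\Box_0\psi),\qquad\Box_0Jf=\Delta Jf-Tf,\tag{6.4}$$
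for $\psi$ smooth on Minkowski space and $f$ vanishing near $r=0$.

Fix $\chi(r)$ vanishing near $\{r\le R_0\}$ and equal to $1$ for $r\ge2R_0$. Constructions involving $\Box_0$ and $J$ are performed separately in each end.

**Lemma 6.3.** *Let $s'>-n$ and $s'\ge s-1$. Suppose that $|\psi|_*'\lesssim r^s$ and $|T\psi|_*\lesssim r^{s'}$ for $r>R_0$. Then $\psi^\sharp=\psi+J(\chi V_1\psi)$ satisfies*
$$|\psi^\sharp-\psi|_*\lesssim r^{s'},\qquad|\omega\Box_g\psi^\sharp-\Box_0\psi|_*\lesssim r^{s'-2}.$$

*Proof.* The first estimate follows from $|V_1\psi|_*\lesssim r^{s'-1}$. By (6.2) and (6.4),
$$\omega\Box_g\psi^\sharp-\Box_0\psi=(1-\chi)TV_1\psi+V_2\psi+(\Delta+TV_1+V_2)(\psi^\sharp-\psi).$$
Each term has the required bound, since $\Delta+TV_1+V_2=O(r^{-2})Z^{\le2}$. ∎

We use the following bound for the forward flat solution. It is proved in Appendix A.

**Lemma 6.4.** *Let $f$ be supported in $\{\tau\ge\tau_1,\ r\ge1\}$. Suppose that $|f|_*\le b(\tau)r^\kappa$, where $-n-2\le\kappa\le-1$. Then, for all $r>0$,*
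$$|Z^\alpha\Box_0^{-1}f|\lesssim\int_0^\infty\!\!\int_0^1b(\tau-w)\,(1+w+r\xi)^{\kappa+1}\,\xi^{n-1}\,d\xi\,dw.\tag{6.5}$$
*If $Z^\alpha$ contains a factor $D$, the integrand may be multiplied by $r/(w+r)$.*

### 6.3 Weighted bounds for the forward solution

**Proposition 6.5.** *Let $I=[\tau_1,\tau_1+\lambda]$ with $\lambda\ge1$, and let $F$ vanish for $\bar t\le\tau_1$. If $\frac12-n\le s\le0$, $\theta\in\{0,\frac12\}$ and $(s,\theta)\ne(0,0)$, then*
$$\|\Box_g^{-1}F\|_{s,I}\lesssim\lambda^\theta\|F\|_{s+\theta-2,I}.\tag{6.6}$$
*If (C) holds and $\frac12\le s<1$, then*
$$\sup_{\bar t\in I}r^{-s}|\Box_g^{-1}F|_*'\lesssim\|F\|_{s-2,I}.\tag{6.7}$$

*Proof.* All estimates are on $I$, and we normalise the right sides to $1$. Put $\psi_0=\Box_0^{-1}(\chi\omega F)$.

For (6.6), first allow any $s_0\le s\le0$. Since $(s,\theta)\ne(0,0)$,
$$\int_0^\lambda(w+r\xi)^{s+\theta-1}dw\lesssim\lambda^\theta(r\xi)^s .$$
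The function $\xi^{n-1+s}$ is integrable on $(0,1)$, so Lemma 6.4 gives $|\psi_0|_*\lesssim r^s$.

Set $\psi=\chi\psi_0$ and $s'=\max(s-\frac12,s_0)$. Then $\Box_0\psi-\omega F$ is bounded and vanishes for $r\ge2R_0$. Thus $|\Delta\psi-\Box_0\psi|_*\lesssim r^{s'-1}$, and (6.4) gives $|T\psi|_*\lesssim r^{s'}$. By Lemma 6.3,
$$\|\psi^\sharp\|_{s,I}+\|F-\Box_g\psi^\sharp\|_{s'-2,I}\lesssim1.$$
The function $\psi^\sharp$ vanishes near the boundary and for $\bar t\le\tau_1$. Consequently,
$$\Box_g^{-1}F=\psi^\sharp+\Box_g^{-1}(F-\Box_g\psi^\sharp).$$
Repeat the construction for the new source, with $(s',0)$ in place of $(s,\theta)$. After at most $2n$ steps the exponent is $s_0$, and Lemma 5.2 bounds the remaining solution. This proves (6.6).

For (6.7), the last assertion of Lemma 6.4 gives
$$|DZ^\alpha\psi_0|\lesssim\int_0^\infty\frac r{w+r}\,w^{s-1}dw\lesssim r^s\qquad(r>0).$$
Derivatives containing $\Theta$ but no $D$ vanish at $r=0$. Integrating in $r$ therefore gives $|\Theta\psi_0|_*\lesssim r^s$ as well. Hence $|\Delta\psi_0|_*\lesssim r^{s-2}$, and (6.4) gives $|T\psi_0|_*\lesssim r^{s-1}$.

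Let $\ell(\tau)$ be the value of $\psi_0$ at a fixed point of the sphere $r=R_0$. Set
$$\psi=\ell(\bar t)+\chi\,(\psi_0-\ell(\bar t)).$$
By (C), this satisfies the boundary condition. It equals $\psi_0$ for $r\ge2R_0$, and its derivatives of positive order are bounded for $r\le2R_0$. Lemma 6.3 with $s'=s-1$ gives
$$|\psi^\sharp|_*'\lesssim r^s,\qquad\|F-\Box_g\psi^\sharp\|_{s-3,I}\lesssim1.$$
Apply (6.6) with $(s-1,0)$ to the remaining source. ∎

### 6.4 The mean value inequality

**Proposition 6.6.** *For a solution of (1.1) and $\tau\ge1$,*
$$\|\phi\|_{0,\tau}\lesssim\tau^{-n}\|\phi\|_{-n,[\tau/2,\tau]}.\tag{6.8}$$

*Proof.* Let $I$ have length $\lambda\ge1$, and let $I'$ be its second half. Choose $\zeta(\bar t)$ vanishing up to the beginning of $I$ and equal to $1$ on $I'$, with $|\zeta^{(j)}|\lesssim\lambda^{-1}$ for $j\ge1$. By (6.3) and (G),
$$\|\Box_g(\zeta\phi)\|_{s-1,I}\lesssim\lambda^{-1}\|\phi\|_{s,I}.\tag{6.9}$$
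Apply (6.6) with exponent $s+\frac12$ and $\theta=\frac12$. This gives
$$\|\phi\|_{s+\frac12,I'}\lesssim\lambda^{-1/2}\|\phi\|_{s,I}\qquad(-n\le s\le-\tfrac12).$$
Use this $2n$ times, starting from $s=-n$ and $I=[\tau/2,\tau]$. For bounded $\tau$, (6.8) is immediate. ∎

### 6.5 Proof of Theorem 6.1

Normalise $\mathcal D_\gamma=1$ and write $\lambda=\langle\tau\rangle$. Then $\mathcal E_{7/4}(0)\lesssim1$. By (5.3) with $p'=5/4$ and (5.1), we have $\|\phi\|_{-n,\tau}\lesssim\lambda^{-1/4}$. Proposition 6.6 improves this to
$$|\phi|_*\lesssim(r+\lambda)^{-n}\lambda^{-1/4}.\tag{6.10}$$
We will show that $\|\phi\|_{-n,\tau}\lesssim\lambda^{-\gamma}$. A second application of Proposition 6.6 then gives (6.1).

Choose $\zeta(\tau)$ vanishing near $\{\tau\le0\}$ and equal to $1$ for $\tau\ge1$. Put $\psi=\zeta\chi\phi$. Integrating (6.3) in time gives $|\partial_r\Phi|_*\lesssim r^{-1-\gamma}$ for $0\le\tau\le1$. Therefore
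$$f_0=\omega\chi\Box_g(\zeta\phi)\quad\text{satisfies}\quad|f_0|_*\lesssim\mathbf 1_{[0,1]}(\tau)\,r^{-n-1-\gamma}.$$
By (6.2),
$$\Box_0\psi=f_0+\omega[\Box_g,\chi]\zeta\phi-TV_1\psi-V_2\psi.\tag{6.11}$$

Both $V_1\psi$ and $\Delta\psi-\Box_0\psi+f_0$ are bounded by $r^{-2}|\phi|_*$. Since $n\ge1$,
$$\int_1^\infty\rho^{n-2}(\rho+\lambda)^{-n}\lambda^{-1/4}d\rho\lesssim\lambda^{-5/4}\log(1+\lambda)\lesssim\lambda^{-9/8}.$$
Thus (6.4) and (6.10) give
$$|T\psi|_*+|JV_1\psi|_*\lesssim r^{-n}\lambda^{-9/8}.\tag{6.12}$$

Let $\psi^\flat=\psi-JV_1\psi$. By (6.4), the term $TV_1\psi$ cancels from (6.11), leaving
$$\Box_0\psi^\flat=f_0+f_1,\qquad f_1=\omega[\Box_g,\chi]\zeta\phi-V_2\psi-\Delta JV_1\psi.$$
We have $r^{-3}|\phi|_*\lesssim r^{-n-2}\lambda^{-5/4}$ by (6.10). Together with (6.12), this gives $|f_1|_*\lesssim r^{-n-2}\lambda^{-9/8}$.

For $0<\gamma'\le1$, a change of variables yields
$$\int_0^1(1+w+r\xi)^{-n-\gamma'}\xi^{n-1}d\xi\lesssim r^{-n}\langle w\rangle^{-\gamma'}.$$
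The function $\psi^\flat$ is the forward flat solution with source $f_0+f_1$. Applying Lemma 6.4 to each summand gives
$$r^n|\psi^\flat|_*\lesssim\lambda^{-\gamma}+\int_0^\tau\langle\tau-w\rangle^{-9/8}\langle w\rangle^{-1}dw\lesssim\lambda^{-\gamma}.$$
With (6.12), this proves the required bound for $r\ge2R_0$ and $\tau\ge1$. Elsewhere it follows from (6.10). ∎

### 6.6 Proof of Theorem 6.2

Normalise $\mathcal D_{1/2}=1$. Let $s=0$, or let $\frac12\le s<1$ if (C) holds. Put
$$\lambda=\langle\tau\rangle,\qquad\mu=\min(r,\lambda),\qquad M=(\mu/\lambda)^s(r+\lambda)^{-n}\lambda^{-1/2}.$$
Then
$$|\phi|_*'\lesssim M.\tag{6.13}$$
For $s=0$, for $r\ge\lambda$, or for bounded $\tau$, this is Theorem 6.1. Otherwise, apply (6.7) to $\zeta\phi$ on $I=[\tau/2,\tau]$. By (6.9), the source norm is at most $C\lambda^{-1}\|\phi\|_{s-1,I}\lesssim\lambda^{-s-d/2}$, as required.

We next show that, in the ends,
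$$|T^j\phi|_*\lesssim\mu^{-j}M\qquad(1\le j<n+s),\tag{6.14}$$
assuming (S) if $j\ge2$.

Under (S), interpolation on dyadic time intervals between boundedness and the bounds on high time derivatives shows that each normalised metric coefficient $B$ satisfies $|T^iB|_*\lesssim\lambda^{\varepsilon-i}$ for every $\varepsilon>0$. These bounds are preserved by products and inversion of the metric. The normalised coefficients of $V_1$ and $V_2$ therefore satisfy $|T^iB|_*\lesssim\lambda^{1-i}$ for $i\ge1$. For $i=1$ this holds without (S).

Suppose that (6.14) is known through order $j\ge0$, and that $j+1<n+s$. Equation (6.2) gives
$$2\partial_r(r^nT^{j+1}\phi)=r^nT^j(\Delta+TV_1+V_2)\phi.$$
By the Leibniz rule, (6.13) and the induction hypothesis, the right side and its $Z$-derivatives are bounded by $r^{n-2}\mu^{-j}M$. Integrate from $R_0$, where (6.13) bounds the initial value. Since $n-1-j+s>0$, the result is bounded by $r^n\mu^{-j-1}M$. Derivatives containing $D$ are bounded directly by the equation. This proves (6.14).

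For (a), combine (6.13), (6.14) with $j=1$, and the bound $|\nabla^i\phi|_h\lesssim r^{-1}|\phi|_*'+|T\phi|_*$ in the ends. In the near region, (6.13) suffices.

For (b), choose $s$ with $2q-\beta<d+2s$. Then $q-1<n+s$, so (6.14) applies to every term of $\mathcal H_{q,\beta}$. Splitting at $r=\lambda$ gives
$$\mathcal H_{q,\beta}\lesssim\lambda^{-d-2s}\Big(1+\int_1^\lambda r^{\beta-2q+2s+d-1}dr\Big)+\sum_{j=0}^{q-1}\lambda^{-2j-1}\int_\lambda^\infty r^{\beta-2(q-j)}dr\lesssim\lambda^{\beta-2q}.\qquad∎$$

**Remark.** Sources can be included by linearity. Split $F$ into a part supported in $\bar t\le\tau/2$ and a part supported in $\bar t\ge\tau/4$. Proposition 5.1 estimates the contribution of the second part. For the first, apply the theorems from time $\tau/2$. Under (3.4), estimate (4.2) and the proof of Proposition 5.1 bound its new data by $\mathcal E_2(0)+\int_{\bar t\le\tau/2}r^3|F|_*^2$.

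## Appendix A. The flat fundamental solution

We prove Lemma 6.4 using the following classical result of Riesz [R]; see also [Hö, §6.2]. The distributions
$$\mathbf 1_{t>0}\,(t^2-|x|^2)_+^z/\Gamma(z+1),\qquad\operatorname{Re}z>-1,$$
extend holomorphically to $\operatorname{Re}z>-n-1$. Their value at $z=-n$ is $2\pi^n$ times the forward fundamental solution of $\partial_t^2-\Delta_x$ on $\mathbb R^{1+d}$.

Take $t=\tau+r$ and $r>0$. The point $(\tau-w,r',\sigma')$ lies in the interior of the past cone of $(\tau,r,\sigma)$ exactly when $w>0$ and
$$(t-t')^2-|x-x'|^2=2B(\varrho-r')>0,$$
where
$$B=w+r(1-\sigma\cdot\sigma'),\qquad\varrho=\frac{w(w+2r)}{2B}.$$
This expression is linear in $r'$. Convolving the Riesz distribution with $f$ therefore gives
$$\int_0^\infty\!\!\int_{\mathbb S^{d-1}}(2B)^z\,I^{z+1}(r^{2n}f)(\tau-w,\varrho,\sigma')\,d\sigma'dw,\tag{A.1}$$
where $I^\zeta v(r)=\Gamma(\zeta)^{-1}\int_0^r(r-\rho)^{\zeta-1}v(\rho)\,d\rho$.

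For $v$ vanishing near $0$, the identity $I^\zeta v=I^{\zeta+j}\partial_r^jv$ makes $I^\zeta v$ entire in $\zeta$. The range of $w$ in (A.1) is bounded, and $B^z$ is locally integrable for $\operatorname{Re}z>-n-1$. Thus (A.1) remains valid at $z=-n$.

Write $\sigma'=\sigma\cos\vartheta+e\sin\vartheta$, with $e\in\mathbb S^{d-2}\subset\sigma^\perp$, and substitute $\varrho=w/2+r\xi$, $0<\xi<1$. Then
$$1-\cos\vartheta=\frac{w(1-\xi)}\varrho,\qquad1+\cos\vartheta=\frac{(w+2r)\xi}\varrho,\qquad\frac{d\cos\vartheta}{d\xi}=\frac{w(w+2r)}{2\varrho^2}.$$
Since $d\sigma'=(\sin^2\vartheta)^{n-1}d(\cos\vartheta)\,de$, we obtain
$$\Box_0^{-1}f=-\frac1{4\pi^n}\int_0^\infty\!\!\int_0^1\!\!\int_{\mathbb S^{d-2}}\big(\xi(1-\xi)\big)^{n-1}H(\tau-w,\varrho,\sigma')\,de\,d\xi\,dw,\tag{A.2}$$
where $H=r^{-n}I^{1-n}(r^{2n}f)$.

The function $H$ is supported in $r\ge1$ and satisfies $|H|_*\lesssim b(\tau)r^{\kappa+1}$. For integer $n$ this is immediate, because $I^{1-n}=\partial_r^{n-1}$. For half-integer $n\ge3/2$, write $I^{1-n}=\partial_r^{n-1/2}I^{1/2}$ and use
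$$I^{1/2}v(r)=\pi^{-1/2}r^{1/2}\int_0^1(1-y)^{-1/2}v(ry)\,dy.$$
The required integral converges because $2n+\kappa\ge n-2>-1$. On the support of $H$ we have $\varrho\sim1+w+r\xi$. Hence (A.2) gives (6.5) for $\alpha=0$.

The fields $T$ and $\Theta$ commute with $\Box_0^{-1}$. For $D$, observe that
$$\tan^2\frac\vartheta2=\frac{w(1-\xi)}{(w+2r)\xi}.$$
At fixed $(w,\xi,e)$, the field $D$ therefore acts on $H$ as
$$y_1\,\varrho\partial_\varrho-y_2\sin\vartheta\,\partial_\vartheta,\qquad y_1=\frac{r\xi}\varrho,\quad y_2=\frac r{w+2r}.$$
Here $\partial_\vartheta$ is a rotation field, and $y_1,y_2\lesssim r/(w+r)$. Moreover, $Dy_1=y_1(1-y_1)$ and $Dy_2=y_2(1-2y_2)$. Every positive power of $D$ applied to the integrand is thus bounded by $\frac r{w+r}|H|_*\,\xi^{n-1}$. This proves both assertions. ∎

## Appendix B. Two examples

### B.1 Failure of the endpoint without (3.4)

Let $d=3$, and take
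$$g=-du^2-2du\,dr+\Omega^2g_{\mathbb S^2},\qquad\Omega=r+\sin u\,\sin\log r.$$
This has the form (1.2). Put $f=\frac12(\sin\log r+\cos\log r)$, so that $f''=-r^{-2}\cos\log r$. On radial functions,
$$P=-2TL+L^2-2f''\cos u+O(r^{-3}).$$
For large $\lambda$, let $\zeta(r)$ be a cut-off at scale $\lambda$, equal to $1$ for $r\le\lambda$ and $0$ for $r\ge2\lambda$. Define
$$\Phi=\cos u+\zeta f-\frac u2(1-\zeta)f'+\int_r^\infty f''\Big(\tfrac14\sin2u+\zeta f\sin u\Big)d\rho.$$
The terms of order $r^{-2}$ in $P\Phi$ cancel. For $0\le u\le2\lambda$ this leaves
$$|P\Phi|\lesssim r^{-3}+\lambda r^{-3}\mathbf 1_{r\ge\lambda}.$$

Cut off at $r\sim R$, and take $m=0$ and $[\tau_1,\tau_2]=[0,\lambda]$. The right side of (4.2) is $O(\lambda)$. On the other hand, $L\Phi=f'+O(r^{-2})$ for $2R\le r\le\lambda$. The bulk term on the left is therefore at least a constant times $\lambda\log\lambda$, for large $t_*$.

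### B.2 Failure of the derivative rate for $r^2$-weighted data

Outside the unit ball in $\mathbb R^{1+3}$, let
$$\phi=\frac{f(t+r)-f(t-r+2)}r,$$
where $f$ is smooth, vanishes on $(-\infty,0]$, and equals $v^{-2/3}$ for $v\ge1$. This solves the Dirichlet problem. Since $L(r\phi)=2f'(t+r)$, its energies $\mathcal E_2$ are finite at every order, as are the data norms in [M, Theorem 1.4]. However,
$$|\partial_r\phi|_{r=1}=2|f'(t+1)|\sim t^{-5/3},$$
which is not $O(t^{-2})$. The obstruction is the bounded harmonic function $1-1/r$, which also contradicts [M, Lemma B.4].

The same obstruction occurs with two ends. Take $g=-dt^2+dx^2+\rho(x)^2g_{\mathbb S^2}$, where $\rho>0$ is smooth and even, and $\rho=|x|$ for $|x|\ge1$. An odd radial solution with the same incoming part satisfies $(\partial_t+\partial_x)(x\phi)=2f'(t+x)$ for $x\ge1$. Since it vanishes at $x=0$, we again have $\sup_{|x|\le1}|\nabla\phi|\gtrsim t^{-5/3}$.
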